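# The capacity and dispersion of the frequency-based channel at every sampling depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** A message is stored as a pool of $ng$ objects of $n$ types and is read from $nr$ samples drawn with replacement. Gerzon, Shomorony and Weinberger bounded the best rate to within a constant, assuming $r\asymp g\ll n$. We determine the logarithm of the optimal code size to within $O(\sqrt n)$, uniformly over all $n\ge2$ and $g,r\ge1$. When $n,g,r\to\infty$ at arbitrary relative speeds, the capacity is $\frac12\log r-\Delta(r/g^2)+o(1)$ for an explicit function $\Delta$, and the strong converse holds. We also find the exact $\sqrt n$ term.

## 1. The model and previous results

Logarithms are natural. An input is a vector $x\in\mathbb N_0^n$ with $\sum_i x_i=K$, and the output is $\mathrm{Multinomial}(N,x/K)$. Put
$$g=K/n,\qquad r=N/n,\qquad \xi=r/g .$$
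Let $M^*=M^*(n,K,N,\varepsilon)$ be the largest size of a code with maximal error probability at most $\varepsilon\in(0,1)$. The model of [1] allows any common pool size up to $K$. Its optimal code size is $M^*_{\le}=\max_{K'\le K}M^*(n,K',N,\varepsilon)$.

The main theorem of Gerzon, Shomorony and Weinberger [1] assumes $g\to\infty$, $\underline c\,g\le r\le eg$ and vanishing error. It states that
$$\tfrac12\log r-\Psi(\xi)-o(1)\le \tfrac1n\log M^*_\le\le\tfrac12\log r+o(1),\tag{1}$$
where $\Psi(\xi)=(1+\xi)\log(1+\xi)-\xi\log\xi$. The lower bound also requires $n=\Omega(g^{1+\zeta})$ for some $\zeta>0$. At $r=g$ the gap is $\log 4$. Closing the gap, removing the condition on $n$, and proving a strong converse are posed there as open problems.

Later work obtained the following.

- Tamir, Weinberger and Guillén i Fàbregas [2] proved $\log M^*\sim\frac n2\log r$ for fixed $\xi$ and $n=K^\beta$, for every $\beta\in(0,1)$. Su, Wang and Guruswami [3] attained this leading term with low-complexity codes. These statements leave an error $o(n\log r)$.
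- Gerzon, Shomorony and Weinberger [4] extended (1) to noisy reading. The loss $\Psi(\xi)$ remains.
- Tamir and Weinberger [5] gave achievable rates and error exponents without the integer constraint.

Our answer involves the capacity of the scalar Poisson channel with integer inputs:
$$C(g,r)=\sup\{I(X;Z):\ X\in\mathbb N_0,\ \mathbb EX\le g,\ Z\mid X\sim\mathrm{Poisson}(\xi X)\}.$$
For real inputs this capacity is $\frac12\log r+o(1)$ [6]. Lattice inputs were studied by Bello et al. [7]. I have not been able to consult [7], and I claim no priority for the scalar limit $C(g,r)-\frac12\log r\to0$ at fixed $\xi$.

## 2. New results

**Theorem 1 (uniform coding theorem).** For every $\varepsilon\in(0,1)$ there is a constant $c_\varepsilon$ such that, for all $n\ge2$ and all $K,N\ge n$,
$$|\log M^*-(n-1)C(g,r)|\le c_\varepsilon\sqrt n .$$

To evaluate $C$, define for $v,\lambda>0$
$$\theta_v(y)=\sum_{k\in\mathbb Z}\frac{e^{-(y-k)^2/(2v)}}{\sqrt{2\pi v}},\qquad d(v)=\int_0^1\theta_v\log\theta_v\,dy,$$
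$$\Delta(\lambda)=-\min_{s>0}\Big\{s+\log\int_0^\infty\frac{e^{-st-d(t/\lambda)}}{\sqrt{2\pi e t}}\,dt\Big\}.$$

**Theorem 2 (capacity).**

(a) There is an absolute constant $c$ such that, for all $g,r>0$,
$$-\sqrt{\frac{\pi(\xi^2+6\xi+1)}{24\,r}}\le C(g,r)-\tfrac12\log r\le\frac c{\sqrt r}.$$

(b) As $\min(g,r)\to\infty$,
$$C(g,r)=\tfrac12\log r-\Delta(r/g^2)+o(1).$$
The function $\Delta$ is continuous and strictly increasing. It satisfies $\Delta(0+)=0$, and $\Delta(\lambda)=\frac12\log\lambda-1+o(1)$ as $\lambda\to\infty$.

For the second-order term, let $G$ be standard normal with distribution function $\Phi$, and set
$$L_v=\log\sum_{k\in\mathbb Z}e^{kG/\sqrt v-k^2/(2v)}=\tfrac12\log(2\pi v)+\tfrac12G^2+\log\theta_v(\sqrt v\,G).$$
For $\lambda\in[0,\infty]$ and $t>0$ define
$$\Lambda_t=\begin{cases}\frac12\log(2\pi t)+\frac12G^2,&\lambda=0,\\ L_{t/\lambda}+\log\min(1,\sqrt\lambda),&0<\lambda<\infty,\\ 0,&\lambda=\infty,\end{cases}\qquad a_\lambda(t)=e^{-\mathbb E\Lambda_t}.$$
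Let $\gamma_\lambda$ be the minimum over $s>0$ of $s+\log\int_0^\infty a_\lambda(t)e^{-st}dt$, attained at $s_\lambda$. Put
$$f_\lambda(t)=a_\lambda(t)e^{-\gamma_\lambda-s_\lambda(t-1)},\qquad V(\lambda)=\int_0^\infty f_\lambda(t)\operatorname{Var}(\Lambda_t)\,dt .$$
Then $f_\lambda$ is a probability density, so $V(0)=\frac12$ and $V(\infty)=0$.

**Theorem 3 (dispersion).** Fix $\varepsilon\in(0,1)$. If $n,g,r\to\infty$ and $r/g^2\to\lambda\in[0,\infty]$, then
$$\log M^*=(n-1)C(g,r)+\sqrt{nV(\lambda)}\,\Phi^{-1}(\varepsilon)+o(\sqrt n).$$

**Corollary 4.** Fix $\varepsilon\in(0,1)$ and let $n,g,r\to\infty$ in any way. Then
$$\frac{\log M^*_\le}{n-1}=\tfrac12\log r-\Delta(r/g^2)+o(1),$$
and the same holds for $M^*$. Theorem 3 holds for $M^*_\le$ with $C(g,r)$ replaced by $\max_{n\le K'\le K}C(K'/n,r)$.

By a diagonal argument, this rate is also achieved with some $\varepsilon_n\to0$. The results improve on the earlier ones in three ways.

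1. **The gap in (1) is closed.** The rate is $\frac12\log r+o(1)$ exactly when $r=o(g^2)$. No relation between $n$ and $g$ is needed, and the converse holds for every $\varepsilon<1$.

2. **Sampling saturates at $r\asymp g^2$.** The rate reaches the counting bound $\log(eg)+o(1)$ when $r/g^2\to\infty$. In particular, the bound $\frac12\log\min(r,eg)$, discussed in [1] and stated in [4, Theorem 1], is not valid without the hypothesis $r\le eg$. The counting argument behind it gives $\log(eg)$ rather than half of that.

3. **Sharper DNA storage limits.** For fixed $\xi$ and $n=K^\beta$ with $0<\beta<1$, the error $o(n\log r)$ of [2, 3] improves to $O(\sqrt n+n/\sqrt r)$. For $\beta<\frac12$, a range not covered by the lower bound in (1),
$$\log M^*=\tfrac n2\log r+\sqrt{n/2}\;\Phi^{-1}(\varepsilon)+o(\sqrt n).$$

As in the main theorem of [1], reading is noiseless throughout.

**Method and credit.** The main difficulty is that the scalar channel changes arbitrarily fast with $n$, and its optimal input is not known explicitly. We show that the optimality conditions alone give moment bounds uniform in $g$ and $r$, and we then identify a scaling limit.

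The comparison with a Poisson channel follows [1]. A slack coordinate and Poisson subsampling also appear in [3]. Section 4 adapts the entropy and duality bounds of [6]. Section 7 uses the standard second-order framework of [8, 9].

**Notation.** The letter $c$ denotes an absolute positive constant that may change from line to line. Write $\pi_u$ for the Poisson law of mean $u$, and put
$$W_x=\pi_{\xi x},\qquad m=\min(g,\sqrt r),\qquad C=C(g,r).$$
For an input law $P$, write $PW$ for the output law and $I(P)$ for the mutual information. The symbol $\mathbb E_x$ denotes expectation over $Z\sim W_x$, and $\Rightarrow$ denotes convergence in law.

## 3. The limit functions

**Lemma 5.** For each $\lambda\in[0,\infty]$:

- The minimizer $s_\lambda$ exists and is unique, and $f_\lambda$ is a positive continuous density of mean $1$.
- The function $\sqrt t f_\lambda(t)$ is bounded, and $f_\lambda$ is bounded if $\lambda>0$.
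- $\sup_t\operatorname{Var}\Lambda_t<\infty$.

Moreover, $\gamma_\lambda$ is continuous on $[0,\infty]$, with
$$\gamma_0=0,\qquad\gamma_\infty=1,\qquad\gamma_\lambda=\tfrac12\log\max(1,\lambda)-\Delta(\lambda)\quad(0<\lambda<\infty),$$
and $\Delta$ is strictly increasing.

*Proof.* The number $d(v)$ is the divergence of $N(0,v)$ modulo $1$ from the uniform law. It is continuous and nonnegative, and it is nonincreasing by data processing.

As $v\to\infty$, Poisson summation gives $\theta_v\to1$ uniformly. Thus $d(v)\to0$, and $\log\theta_v$ is uniformly bounded for $v\ge1$. For $v\le1$ we have $0\le L_v\le G^2/2+c$, and $L_v\to0$ pointwise as $v\to0$. Hence $\sup_v\operatorname{Var}L_v<\infty$, and $\mathbb EL_v\to0$ as $v\to0$.

Since $\mathbb EL_v=\frac12\log(2\pi ev)+d(v)$, we get $d(0+)=\infty$. For $0<\lambda<\infty$ we also get
$$a_\lambda(t)=\max(1,\lambda^{-1/2})\,e^{-\mathbb EL_{t/\lambda}}=\max(1,\sqrt\lambda)\,\frac{e^{-d(t/\lambda)}}{\sqrt{2\pi et}}.$$
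This gives the bounds on $f_\lambda$ and the relation between $\gamma_\lambda$ and $\Delta$. It also shows that $a_\lambda(t)\le1+t^{-1/2}$ and that $a_\lambda(t)$ is continuous in $\lambda\in[0,\infty]$.

The function $s\mapsto s+\log\int a_\lambda e^{-st}dt$ is strictly convex. It tends to infinity as $s\to0$, because $\int a_\lambda=\infty$. It also does so as $s\to\infty$, as one sees by restricting the integral to $t\le\frac12$. Its derivative vanishes exactly when the tilted density has mean $1$.

By dominated convergence this function is continuous in $\lambda$. Pointwise convergence of convex functions is locally uniform, so the minimum is continuous in $\lambda$. Direct calculation gives $\gamma_0=\min_s(s-\frac12\log(2es))=0$ and $\gamma_\infty=\min_s(s-\log s)=1$.

Finally, if $\lambda'>\lambda$ then $d(t/\lambda')\ge d(t/\lambda)$. Equality for all $t$ would contradict $d(0+)=\infty$. Hence $\Delta(\lambda')>\Delta(\lambda)$. ∎

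## 4. Proof of Theorem 2(a)

We use three known facts.

- An integer-valued variable of variance $\sigma^2$ has entropy at most $\frac12\log\big(2\pi e(\sigma^2+\frac1{12})\big)$ [10].
- If $U\ge0$ has a density and finite mean, and $Z'\mid U\sim\pi_U$, then $H(Z')\ge h(U)$ [6, Proposition 11].
- $H(\pi_u)=\frac12\log(2\pi eu)+O(1/u)$ as $u\to\infty$ [11].

**Lower bound.** Let $U_0$ have density $(2\pi ru)^{-1/2}e^{-u/(2r)}$. Then $\mathbb EU_0=r$ and
$$h(U_0)-\tfrac12\mathbb E\log(2\pi eU_0)=\tfrac12\log r.$$
Take $X=\lfloor U_0/\xi\rfloor$, so that $\mathbb EX\le g$.

The receiver draws an independent uniform $D\in[0,1]$ and adds a $\mathrm{Poisson}(\xi D)$ variable to $Z$. The result $Z'$ is conditionally Poisson with mean $U=\xi(X+D)$. The density of $U$ is that of $U_0$ averaged over intervals, so $H(Z')\ge h(U)\ge h(U_0)$.

Also $\operatorname{Var}(Z'\mid X)=\xi X+\xi/2+\xi^2/12$ and $\xi X\le U_0$. With $b=(\xi^2+6\xi+1)/12$, we obtain
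$$C\ge I(X;Z')\ge\tfrac12\log r-\tfrac12\mathbb E\log(1+b/U_0).$$
The last expectation is at most
$$(2\pi r)^{-1/2}\int_0^\infty u^{-1/2}\log(1+b/u)\,du=\sqrt{2\pi b/r}.$$

**Upper bound.** There is an absolute $b_0>0$ with $H(\pi_u)\ge\frac12\log(2\pi e(u+1))-b_0/(u+1)$ for all $u\ge0$. Put
$$w(z)=\frac{e^{b_0/(z+1)-z/(2r)}}{\sqrt{2\pi e(z+1)}}.$$
Since $e^{b_0/(z+1)}\le1+c/(z+1)$, comparison with an integral gives $\|w\|_1\le\sqrt{r/e}+c$. Jensen's inequality, applied to $\log(Z+1)$ and to $1/(Z+1)$, gives
$$D\big(\pi_u\,\big\|\,w/\|w\|_1\big)\le \frac u{2r}+\log\|w\|_1 .$$
Averaging over the input yields $C\le\frac12+\log(\sqrt{r/e}+c)$, which proves the bound. ∎

We record two further properties of $C$. First, $C(g,r)$ is nondecreasing in $r$, and
$$C(g,(1+\delta)r)\le(1+\delta)C(g,r)\qquad(\delta>0).\tag{2}$$
To see this, let $(Z_\rho)$ be a Poisson process of rate $X/g$. By sufficiency and conditional independence of increments,
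$$I(X;Z_{\rho+\eta})-I(X;Z_\rho)=H(Z'_\eta\mid Z_{[0,\rho]})-H(Z'_\eta\mid X),$$
where $Z'$ is a conditionally independent copy of the process. The right side is nonnegative and nonincreasing in $\rho$. So $I(X;Z_\rho)$ is nondecreasing and concave in $\rho$, which gives both claims.

Second,
$$C\ge\log m-2\quad(g,r>0),\qquad C\le\log m+c\quad(g,r\ge\tfrac14).\tag{3}$$
The lower bound is trivial if $m<1$. Otherwise decrease $r$ to $m^2$ and use Theorem 2(a). The upper bound follows from Theorem 2(a) and $H(X)\le\log(e(g+1))$.

## 5. Uniform estimates for the optimal input

In this section $g,r\ge\frac14$.

**Lemma 6.** There are an optimal input $P^*$ of mean $g$, with output $Q^*$, and a number $s\in[1/c,c]$ such that
$$I(P)\le C+s(\mathbb E_PX/g-1)\quad\text{for every $P$ of finite mean},\tag{4}$$
$$D(W_x\|Q^*)\le C+s(x/g-1)\quad\text{for every }x\in\mathbb N_0.\tag{5}$$
Equality holds in (5) when $P^*(x)>0$.

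*Proof.* The laws of mean at most $g$ form a compact subset of $\ell^1$. Entropy is continuous on laws on $\mathbb N_0$ or $\mathbb N_0^2$ with bounded mean. So $I=H(X)+H(Z)-H(X,Z)$ attains its maximum.

The function $A\mapsto C(Ag,Ar)$ is the capacity–cost function of a fixed channel, so it is concave. Any supergradient $s$ at $A=1$ gives (4). By (3),
$$s(A-1)\ge\log\min(A,\sqrt A)-c.$$
Taking $A=\frac12$ gives $s\le c$. Taking $A$ to be a large constant gives $s\ge1/c$. Then (4) forces $P^*$ to have mean exactly $g$.

Let $P_\eta=(1-\eta)P^*+\eta\delta_x$. Then
$$(1-\eta)C+\eta D(W_x\|P_\eta W)\le I(P_\eta)\le C+\eta s(x/g-1).$$
Cancel $(1-\eta)C$, divide by $\eta$, and let $\eta\to0$. Lower semicontinuity gives (5). Averaging (5) under $P^*$ shows that equality holds on the support. ∎

**Lemma 7.** There is a positive sub-probability mass function $\bar Q$ with $Q^*\le c\bar Q$ and
$$\mathbb E_x\Big|\log\frac{W_x(Z)}{m\bar Q(Z)}\Big|^3\le c(1+x/g)\qquad\text{for all }x.\tag{6}$$
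Under $P^*$, the variable $J^*=\log\dfrac{W_X(Z)}{mQ^*(Z)}$ and the input satisfy, for $0<\delta\le1$,
$$\mathbb E|J^*|^3\le c,\qquad\mathbb E(X/g)^3\le c,\qquad\mathbb P(X/g\le\delta)\le c(\sqrt\delta+1/m).\tag{7}$$

*Proof.* **An envelope for Poisson laws.** Stirling's bound gives $\pi_z(z)\le(z+1)^{-1/2}$. Also $z\log(z/u)-z+u\ge(\sqrt z-\sqrt u)^2$. Therefore
$$\pi_u(z)\le(z+1)^{-1/2}e^{-(\sqrt z-\sqrt u)^2}.\tag{8}$$
For real $k\ge0$ put $R_k(z)=(z+1)^{-1/2}e^{-(\sqrt z-k)^2/2}$. Grouping $z$ by $\lfloor\sqrt z\rfloor$ gives $\sum_zR_k(z)\le c$. Also $\sum_{k\in\mathbb N_0}R_k(z)\le c/\sqrt{z+1}$.

By (8), $\sqrt{W_x(z)}\,(z+1)^{-1/4}\le R_{\sqrt{\xi x}}(z)$. Hence, for any nonnegative function $Q$,
$$Q(z)\le\frac A{m\sqrt{z+1}}\ \text{ for all }z\quad\Longrightarrow\quad\mathbb E_x\sqrt{\frac{mQ(Z)}{W_x(Z)}}\le c\sqrt A.\tag{9}$$

**Cells.** For $k\in\mathbb N_0$ let $B_k=\{x\in\mathbb N_0:k\le\sqrt{\xi x}<k+1\}$, and let $\mathcal K$ index the nonempty cells. By (8), $W_x\le eR_k$ for $x\in B_k$.

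The number of $k\in\mathcal K$ with $k^2\le Ar$ is at most $\sqrt{Ar}+1$. It is also at most $Ag+2$, since all but one of these cells lie in $[0,Ag]$. Thus
$$\#\{k\in\mathcal K:k^2\le Ar\}\le2+m\max(A,\sqrt A).\tag{10}$$
Dyadic summation gives $\sum_{k\in\mathcal K}(1+k^2/r)^{-2}\le cm$. So for a large absolute constant $c_1$,
$$\bar Q=\frac1{c_1m}\sum_{k\in\mathcal K}(1+k^2/r)^{-2}R_k$$
has total mass at most $1$. It satisfies
$$\bar Q(z)\le \frac c{m\sqrt{z+1}},\qquad W_x\le cm(1+x/g)^2\bar Q.$$
Write $\alpha=\log(W_x/(m\bar Q))$. These two bounds and (9) give $\mathbb E_xe^{|\alpha|/2}\le c(1+x/g)$, which implies (6).

**Cell masses.** Suppose $p_k=P^*(B_k)>0$. Using normalized $R_k$ as an auxiliary output law shows $I(X;Z\mid X\in B_k)\le c$. Moreover, $Q^*$ is at least $p_k$ times the output law conditioned on $X\in B_k$. Equality in (5) therefore gives
$$C+s(k^2/r-1)\le\mathbb E\big[D(W_X\|Q^*)\mid X\in B_k\big]\le\log(1/p_k)+c .$$
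By (3) and the bounds on $s$,
$$p_k\le\frac cm\,e^{-k^2/(cr)}.$$
Hence $Q^*\le e\sum_kp_kR_k\le c\bar Q$. Summing this bound on $p_k$ with the help of (10) gives the last two estimates in (7).

Finally, $J^*=\alpha+\log(\bar Q/Q^*)(Z)$. The second term is at least $-c$, and its exponential has mean at most $1$. Together with (6), this gives $\mathbb E|J^*|^3\le c$. ∎

## 6. The scaling limit and Theorem 2(b)

In this section $g,r\to\infty$ along a sequence with $r/g^2\to\lambda\in[0,\infty]$, and constants may depend on the sequence. Write $f=f_\lambda$ and $\gamma=\gamma_\lambda$.

We construct a reference input. If $\lambda>0$, let $T^\circ$ have density $f$. If $\lambda=0$, let its density be proportional to $\min(f,g/m)$; in this case $g/m\to\infty$. Let $P^\circ$ be the law of $\lfloor gT^\circ\rfloor$, and put
$$Q^\circ=P^\circ W,\qquad J^\circ(x,z)=\log\frac{W_x(z)}{mQ^\circ(z)}.$$
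Under $P^\circ$ we have $X/g\Rightarrow f$ and $\mathbb EX/g\to1$. Also $gP^\circ(x)\to f(t)$ whenever $x/g\to t\in(0,\infty)$.

The density of $T^\circ$ is at most $c\min(t^{-1/2},g/m)$. The event $X\in B_k$ implies $k^2/r\le T^\circ<(k+1)^2/r+1/g$. Hence $P^\circ(B_k)\le c/m$, and so $Q^\circ(z)\le c/(m\sqrt{z+1})$. By (9),
$$\mathbb E_xe^{-J^\circ(x,Z)/2}\le c\qquad\text{for all }x.\tag{11}$$

**Lemma 8.** If $x/g\to t\in(0,\infty)$ and $Z\sim W_x$, then
$$J^\circ(x,Z)\Rightarrow j_t:=-\log f(t)-\Lambda_t=\gamma+s_\lambda(t-1)-(\Lambda_t-\mathbb E\Lambda_t).$$

*Proof.* Put $u=\xi x\sim rt$. Since $(Z-u)/\sqrt u\Rightarrow G$, it suffices to compute the limit along deterministic $z$ with $(z-u)/\sqrt u\to y\in\mathbb R$.

Let $\eta=\xi/\sqrt u$, so that $\eta^2\to\lambda/t$. Then
$$\frac{mQ^\circ(z)}{W_x(z)}=\frac mg\sum_{k\ge-x}gP^\circ(x+k)\,\rho(k\eta),\qquad\rho(w)=e^{-w\sqrt u}\Big(1+\frac w{\sqrt u}\Big)^z .$$
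The function $\log\rho$ is concave, vanishes at $0$, and converges locally uniformly to $wy-w^2/2$. Evaluating it at $w=\pm(2|y|+4)$ and using concavity shows that eventually $\rho(w)\le c_ye^{-|w|}$ on its whole domain.

The terms with $k<-x/2$ therefore contribute at most $c_yme^{-\sqrt u/2}\to0$. In the remaining terms $gP^\circ(x+k)$ is bounded. It tends to $f(t)$ uniformly when $k\eta$ is bounded, because $k/x=k\eta/\sqrt u$. Dominated convergence now gives the limit in each case.

- If $\lambda=0$, then $\eta\to0$ and $m/g\sim\eta\sqrt t$. The expression is a Riemann sum with limit $f(t)\sqrt{2\pi t}\,e^{y^2/2}$.
- If $0<\lambda<\infty$, the limit is $f(t)\min(1,\sqrt\lambda)\sum_ke^{ky/\sqrt v-k^2/(2v)}$, where $v=t/\lambda$.
- If $\lambda=\infty$, then $m=g$ eventually and only $k=0$ survives. The limit is $f(t)$.

In each case the limit is $f(t)e^{\Lambda_t}$ evaluated at $G=y$. ∎

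Lemma 8 holds along every sequence $x/g\to t$, so it extends to random inputs. If $X/g\Rightarrow T$ with $0<T<\infty$ almost surely, then $(X/g,J^\circ)\Rightarrow(T,j_T)$, with $G$ independent of $T$. The same holds jointly for two conditionally independent outputs. We will also use the identity
$$\mathbb E(Z/r-X/g)^2=\mathbb E(X/g)/r.\tag{12}$$

**Lemma 9.** We have $C-\log m\to\gamma$. Under $P^*$, the ratio $Q^*(Z)/Q^\circ(Z)$ tends to $1$ in probability, and both $X/g$ and $Z/r$ converge in law to $f$.

*Proof.* Under $P^\circ$, the variable $J^\circ$ converges in law to a variable of mean $\gamma$. Its negative part is uniformly integrable by (11). Hence $\liminf(I(P^\circ)-\log m)\ge\gamma$. By (4),
$$\liminf(C-\log m)\ge\gamma.$$

Now work under $P^*$. By (7) and Lemma 8, every subsequence has a further subsequence along which
$$(X/g,J^\circ,J^*)\Rightarrow(T,J_1,J_2).$$
Here $T>0$ almost surely, $\mathbb ET=1$, and $J_1$ has the law of $j_T$. Thus $\mathbb EJ_1=\gamma$. By (7), $\mathbb EJ_2=\lim(C-\log m)\ge\gamma$.

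The variable $e^{J^*-J^\circ}=Q^\circ(Z)/Q^*(Z)$ has mean $1$. Fatou's lemma gives $\mathbb Ee^{J_2-J_1}\le1$. Therefore
$$\mathbb E\big[e^{J_2-J_1}-1-(J_2-J_1)\big]\le0,$$
which forces $J_1=J_2$ almost surely. This proves that $C-\log m\to\gamma$ and that the ratio tends to $1$.

It follows that $\|Q^*-Q^\circ\|_1=2\,\mathbb E(1-Q^\circ(Z)/Q^*(Z))_+\to0$. By (12), $Z/r\Rightarrow f$ under $Q^\circ$, and hence under $Q^*$. Applying (12) again gives $X/g\Rightarrow f$ under $P^*$. ∎

**Proof of Theorem 2(b).** We have $\frac12\log r-\Delta(r/g^2)=\log m+\gamma_{r/g^2}$. Every sequence has a subsequence along which $r/g^2$ converges in $[0,\infty]$. The claims therefore follow from Lemmas 5 and 9. ∎

The next lemma identifies the variance for any input whose output resembles the optimal one.

**Lemma 10.** Consider any sequence of inputs with $\mathbb EX\le g$ and any sequence of positive functions $Q$. Put $J=\log\big(W_X(Z)/(mQ(Z))\big)$. Suppose that

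- $Z/r\Rightarrow f$;
- $Q(Z)/Q^\circ(Z)\to1$ in probability;
- $\mathbb E|J|^3=O(1)$.

Then $\mathbb E\operatorname{Var}(J\mid X)\to V(\lambda)$.

*Proof.* By (12), $X/g\Rightarrow T\sim f$. Let $J'$ be a conditionally independent copy of $J$ given $X$. Since $J-J^\circ\to0$ in probability, Lemma 8 gives $J-J'\Rightarrow\Lambda'_T-\Lambda_T$, where $\Lambda'$ is built from an independent normal variable. The third-moment bound makes $(J-J')^2$ uniformly integrable. So $\mathbb E\operatorname{Var}(J\mid X)=\frac12\mathbb E(J-J')^2\to V(\lambda)$. ∎

## 7. Coding with a Poisson number of samples

Keep the inputs $x\in\mathbb N_0^n$ with $\sum_i x_i=ng$, but let the outputs be independent variables $Z_i\sim W_{x_i}$. Let $M_P(r,\varepsilon)$ be the largest number of messages with *average* error at most $\varepsilon$, allowing randomized decoders. Put $\nu=n-1$.

**Proposition 11.** Theorems 1 and 3 hold for $M_P$, with $g\ge1$ and real $r\ge\frac12$.

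We prove both statements together. The *uniform case* refers to Theorem 1. The *asymptotic case* refers to Theorem 3, and there we write $V=V(\lambda)$.

### 7.1 Achievability

Fix $\kappa\in(0,1]$ and put $(g',r')=(g,r)/(1+\kappa/\sqrt\nu)$. The ratio $\xi$ is unchanged, and $g',r'\ge\frac14$. In this subsection $P^*$, $Q^*$ and $s$ refer to $(g',r')$. By (4), the capacity $C'=C(g',r')$ satisfies
$$\nu C'\ge\nu C-c\kappa\sqrt\nu.$$

Let $X_1,\dots,X_\nu$ be independent with law $P^*$, and set
$$S_1=\sum_{i\le\nu}(X_i/g'-1),\qquad\imath=\sum_{i\le\nu}\log\frac{W_{X_i}(Z_i)}{Q^*(Z_i)}.$$
Let $F$ be a set of inputs of positive probability on which $S_1\le\kappa\sqrt\nu$. On $F$ we have $\sum_{i\le\nu}X_i\le\nu g$. So the last coordinate can be chosen to make the total exactly $ng$. The decoder ignores that coordinate.

Draw $M$ codewords independently from the product law conditioned on $F$. Decode to the unique codeword with $\imath>\log\Gamma$. For a fixed output, $e^{\imath}$ has mean $1$ under the unconditioned input law. So a given wrong codeword passes the test with probability at most $1/(\Gamma\,\mathbb P(F))$. Taking $M=\lceil\delta\Gamma\,\mathbb P(F)\rceil$, some code has average error at most
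$$\mathbb P(\imath\le\log\Gamma\mid F)+\delta.\tag{13}$$

*Uniform case.* Take $\kappa=1$ and $F=\{S_1\le\sqrt\nu\}$. By (7) and Cantelli's inequality, $\mathbb P(F)\ge1/c$. The variable $\imath$ has mean $\nu C'$, and by (7) its variance is at most $c\nu$. With $\log\Gamma=\nu C'-y\sqrt\nu$, the bound (13) is at most $c/y^2+\delta$. Choosing $\delta=\varepsilon/2$ and $y$ large gives $\log M_P\ge\nu C-c_\varepsilon\sqrt n$.

*Asymptotic case.* Take $F=\{|S_1|\le\kappa\sqrt\nu\}$. Equality in (5) gives
$$\imath=\nu C'+sS_1+S_2,\qquad S_2=\sum_{i\le\nu}\big(J_i^*-\mathbb E[J_i^*\mid X_i]\big).$$
The sums $S_1$ and $S_2$ are uncorrelated, and their summands have bounded third moments by (7). By Lemmas 9 and 10 and Lyapunov's central limit theorem, $(S_1,S_2)/\sqrt\nu$ converges to a pair of independent centered normal variables. The first has the variance of $f$, and the second has variance $V$. In particular, $\mathbb P(F)$ has a positive limit.

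Fix $y<\sqrt V\Phi^{-1}(\varepsilon)$ and take $\log\Gamma=\nu C'+(y-s\kappa)\sqrt\nu$. Then
$$\limsup\mathbb P(\imath\le\log\Gamma\mid F)\le\mathbb P(\sqrt V G\le y)<\varepsilon.$$
For a small fixed $\delta$, (13) gives $\log M_P\ge\nu C+(y-c\kappa)\sqrt\nu-O(1)$. Now let $\kappa\downarrow0$ and $y\uparrow\sqrt V\Phi^{-1}(\varepsilon)$.

### 7.2 Converse

Now $P^*$, $Q^*$ and $\bar Q$ refer to $(g,r)$. Write $\mathbf W_x=\prod_iW_{x_i}$. For any sub-probability $\mathbf Q$ and any $\Gamma>0$, a code with $M$ messages and average error at most $\varepsilon$ satisfies
$$1-\varepsilon\le\max_x\mathbb P_x\big(\mathbf W_x(Z^n)>\Gamma\,\mathbf Q(Z^n)\big)+\Gamma/M.\tag{14}$$
Indeed, the outputs with $\mathbf W_x\le\Gamma\mathbf Q$ contribute at most $\Gamma/M$ to the average probability of correct decoding.

**Step 1: auxiliary laws.** Put
$$\tilde Q=(1-\tfrac1n)Q^*+\tfrac1n\bar Q,\qquad \ell=\log(\bar Q/\tilde Q).$$
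By Lemma 7, $-c\le \ell\le\log n$. Also $\mathbb E_{Q^*}e^\ell\le2$, so $\mathbb E_{Q^*}|\ell|^3\le c$.

We use a family $\mathcal T$ of test functions of the output. In the uniform case $\mathcal T=\{|\ell|^3\}$. In the asymptotic case we add
$$\min\big(1,|\log(\tilde Q/Q^\circ)|\big)\qquad\text{and}\qquad\mathbf 1\{z/r\le q_k\}\quad(1\le k\le n),$$
where $q_1,q_2,\dots$ enumerates the positive rationals. All test functions take values in $[0,B]$ with $B=c\log^3n$.

For $\psi\in\mathcal T$ write $\bar\psi=\mathbb E_{Q^*}\psi$. With $\tau=\frac12n^{-1/3}$, define
$$Q_{\psi,\pm}=(1-\tfrac1n)\,Q^*\cdot\Big(1\pm\tau\,\frac{\psi-\bar\psi}B\Big)+\tfrac1n\bar Q .$$
Together with $\tilde Q$, these form a family $\mathcal Q$ of at most $2n+5$ sub-probabilities. Each lies between $\bar Q/n$ and $c\bar Q$.

**Step 2: choosing a law for each input.** For an input $x$, choose a coordinate $j$ with $x_j\ge g$. Let $X$ be a uniformly chosen entry among the other $\nu$ entries, and let $Z\sim W_X$. Then $\mathbb EX\le g$.

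Call $x$ *typical* if $|\mathbb E\psi(Z)-\bar\psi|\le Bn^{-1/12}$ for every $\psi\in\mathcal T$. For typical $x$, set $Q_x=\tilde Q$. Otherwise set $Q_x=Q_{\psi,\pm}$, where $\psi$ violates the condition and the sign is that of $\mathbb E\psi(Z)-\bar\psi$. Define
$$\Sigma_x=\sum_{i\ne j}\log\frac{W_{x_i}(Z_i)}{Q_x(Z_i)},\qquad p(y)=\max_x\mathbb P_x\big(\Sigma_x>\nu C+1+y\sqrt n\big).$$
We claim that
$$p(y)\le c/y\quad\text{for }y\ge1,\tag{15}$$
and that in the asymptotic case
$$\limsup p(y)\le\mathbb P(\sqrt VG\ge y)\quad\text{for every real }y.\tag{16}$$

*Atypical inputs.* Use (5), the bound $-\nu\log(1-1/n)\le1$, and the inequality $\log(1+w)\ge w-w^2$ for $|w|\le\frac12$. They give
$$\mathbb E\Sigma_x\le\nu C+1-\nu(\tau n^{-1/12}-\tau^2)\le\nu C+1-n^{7/12}/8.$$
By (6) and $\bar Q/n\le Q_x\le c\bar Q$, we have $\operatorname{Var}\Sigma_x\le cn\log^2n$. Chebyshev's inequality bounds the probability in $p(y)$ by
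$$\frac{cn\log^2n}{(n^{7/12}/8+y\sqrt n)^2}$$
whenever the bracket is positive. This is at most $c/y$ for $y\ge1$, and it tends to $0$ for each fixed real $y$.

*Typical inputs.* By (5), $\mathbb E\Sigma_x\le\nu C+1$. Consider
$$J=\log\frac{W_X(Z)}{m\tilde Q(Z)}=\log\frac{W_X(Z)}{m\bar Q(Z)}+\ell(Z).$$
By (6) and the test function $|\ell|^3$, we have $\mathbb E|J|^3\le c$. Hence $\operatorname{Var}\Sigma_x=\nu\,\mathbb E\operatorname{Var}(J\mid X)\le c\nu$. Chebyshev's inequality completes the proof of (15).

In the asymptotic case, take any sequence of typical inputs. Under $Q^*$, the ratio $\tilde Q/Q^*$ tends to $1$ in probability, because $\mathbb E_{Q^*}(\bar Q/Q^*)\le1$. So by Lemma 9, under $Q^*$ we have $\tilde Q/Q^\circ\to1$ in probability and $Z/r\Rightarrow f$. The added test functions transfer both statements to the present law of $Z$.

Lemma 10 now gives $\operatorname{Var}(\Sigma_x)/\nu\to V$. The third absolute central moments of the summands total at most $c\nu$. Therefore $(\Sigma_x-\mathbb E\Sigma_x)/\sqrt n\Rightarrow\sqrt VG$, which completes the proof of (16).

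**Step 3: the remaining coordinate.** The total $S=\sum_iZ_i$ has law $\pi_{nr}$ for every input. For $j\le n$ and $Q\in\mathcal Q$, the function
$$\pi_{nr}\Big(\sum_iz_i\Big)\prod_{i\ne j}Q(z_i)$$
is a sub-probability, as one sees by summing over $z_j$ first. Let $\mathbf Q$ be the uniform mixture of these functions. Then
$$\log\frac{\mathbf W_x}{\mathbf Q}(Z^n)\le\Sigma_x+\log\big(n(2n+5)\big)+\omega,\qquad\omega=\log\frac{W_{x_j}(Z_j)}{\pi_{nr}(S)}.$$
Since $\xi x_j\ge r$, (8) gives $W_{x_j}\le c/\sqrt r$. It also gives $\sum_z\sqrt{\pi_{nr}(z)}\le c(nr)^{1/4}$. Thus $\mathbb Ee^{\omega/2}\le cn^{1/4}$, and
$$\mathbb P\big(\omega>\tfrac12\log n+y'\big)\le ce^{-y'/2}.$$

Take
$$\log\Gamma=\nu C+1+y\sqrt n+\log\big(n(2n+5)\big)+\tfrac12\log n+y'.$$
Then (14) becomes
$$1-\varepsilon\le p(y)+ce^{-y'/2}+\Gamma/M .$$

In the uniform case, use (15) and choose $y$ and $y'$ large in terms of $\varepsilon$ only. This gives $\log M\le\nu C+c_\varepsilon\sqrt n$.

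In the asymptotic case, fix any $y>\sqrt V\Phi^{-1}(\varepsilon)$. By (16), $\limsup p(y)<1-\varepsilon$. A large fixed $y'$ then gives $\log M\le\nu C+y\sqrt n+O(\log n)$. This proves Proposition 11. ∎

## 8. Return to multinomial sampling

**Proof of Theorems 1 and 3.** Fix $a$ with $3/a<\min(\varepsilon,1-\varepsilon)$. Put $\delta=a/\sqrt N$ and $r_\pm=r(1+\delta)^{\pm1}$, and let $S_\pm\sim\pi_{nr_\pm}$. By Chebyshev's inequality, both $\mathbb P(S_+<N)$ and $\mathbb P(S_->N)$ are at most $(1+\delta)/a^2\le2/a$.

The Poisson channel of depth $r_\pm$ outputs the histogram of $S_\pm$ independent samples. A decoder can discard a uniformly random subset of its samples. So the Poisson channel of depth $r_+$ simulates the multinomial channel, and the multinomial channel simulates the Poisson channel of depth $r_-$. Each simulation fails with probability at most $2/a$. It follows that
$$\tfrac1a\,M_P(r_-,\varepsilon-3/a)\le M^*\le M_P(r_+,\varepsilon+2/a).\tag{17}$$

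For the left inequality, the simulation gives a multinomial code of average error at most $\varepsilon-1/a$. Deterministic maximum-likelihood decoding does at least as well. By Markov's inequality, at least a fraction $1/a$ of the messages then have error at most $\varepsilon$, and we keep only those.

By (2) and (3),
$$\nu\,|C(g,r_\pm)-C(g,r)|\le\nu\delta\,C(g,r)\le ca\sqrt n\,\frac{1+\log r}{\sqrt r}.\tag{18}$$

Theorem 1 follows from (17), (18) and Proposition 11. The lower bound needs $r_-\ge\frac12$, which holds if $N\ge a^2$. If $N<a^2$, then $\nu C$ is bounded in terms of $\varepsilon$, and the lower bound is trivial.

In Theorem 3, the right side of (18) is $o(\sqrt n)$ for fixed $a$, and $r_\pm/g^2\to\lambda$. Apply Proposition 11 to both sides of (17), and then let $a\to\infty$. ∎

**Proof of Corollary 4.** The statement for $M^*$ follows from Theorems 1 and 2(b).

Pool sizes $K'<n$ allow at most $4^n$ distinct inputs. Since $C(g,r)\to\infty$, they are eventually irrelevant to $M^*_\le$.

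Let $K'\in[n,K]$ maximize either $M^*(n,K',N,\varepsilon)$ or $C(K'/n,r)$, and put $g'=K'/n$. In both cases $C(g',r)\ge C(g,r)-o(1)$; in the first case this uses Theorem 1. So $g'\to\infty$ by (3). Theorem 2(b) and the monotonicity of $\Delta$ give
$$0\le\Delta(r/g'^2)-\Delta(r/g^2)\le o(1).$$
This proves the rate formula for $M^*_\le$.

If $r/g^2\to\lambda$, then $r/g'^2\to\lambda$ as well. For finite $\lambda$ this holds because $\Delta$ is continuous and strictly increasing, and for $\lambda=\infty$ it holds because $g'\le g$. Applying Theorem 3 to the two maximizers gives matching upper and lower second-order bounds on $\log M^*_\le$. ∎
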